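\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oP}{o_{\mathbb{P}}}
\newcommand{\OP}{O_{\mathbb{P}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Fluctuations of the degeneracy of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limiting distribution of the degeneracy of the Erd\H{o}s--R\'enyi graph $G(n,p)$ whenever $np\to\infty$ and $p$ is bounded away from $1$. For fixed $k$, the threshold for a nonempty $k$-core is due to Pittel, Spencer and Wormald (\textit{J. Combin. Theory Ser. B}, 67:111--151, 1996), and its critical window to Janson and Luczak (\textit{Ann. Appl. Probab.}, 18:1085--1137, 2008). We determine both for all $k\to\infty$ with $k/n$ bounded away from $1$. The degeneracy turns out to be the integer part of a Gaussian variable of standard deviation $(np^3(1-p)/\log np)^{1/4}$, whose randomness comes from the number of vertices of low degree. In particular, it is concentrated on two values if and only if $p=o((\log n/n)^{1/3})$, and for $G(n,1/2)$ it fluctuates on the scale $(n/\log n)^{1/4}$.
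\end{abstract}

\maketitle

\section{Introduction}

The \emph{$k$-core} of a graph is its largest subgraph of minimum degree at least $k$, and the \emph{degeneracy} is the largest $k$ for which the $k$-core is nonempty. The $k$-core is found by \emph{peeling}, that is, by deleting vertices of degree less than $k$ until none is left. The degeneracy plus one is the colouring number, the standard greedy bound on the chromatic number \cite{MB83,SW68}. Its behaviour in random graphs has been studied since Bollob\'as \cite{Bol84} used cores to find $k$-connected subgraphs of $G(n,p)$.

For fixed $k\ge3$ the core appears suddenly. {\L}uczak \cite{Luc91} showed that it is either empty, or of linear size and $k$-connected. Pittel, Spencer and Wormald \cite{PSW96} located the transition. With $c_k=\min_{\mu>0}\mu/\PP(\mathrm{Poisson}(\mu)\ge k-1)$, the following hold with high probability.
\begin{enumerate}
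\item If $c<c_k$, the $k$-core of $G(n,c/n)$ is empty.
\item If $c>c_k$, it contains a positive proportion of the vertices.
\end{enumerate}
Other proofs and extensions were given in \cite{CW06,JL07,Mol05,Rio08}. Later, Janson and Luczak \cite{JL08} proved that the number of edges at which the $k$-core appears in the random graph process is asymptotically normal, with variance of order $n$.

These threshold results keep $k$ fixed, so they describe the degeneracy only when the average degree $d=np$ is bounded. Much less is known for growing degree. {\L}uczak \cite{Luc91} showed that for large $d$ the $k$-core is almost spanning if $k\le d-d^{1/2+\eta}$, with $\eta>0$ fixed. Pra{\l}at, Verstra\"ete and Wormald \cite{PVW11} gave an expansion of the constant $c_k$ for large $k$, which begins with $k+\sqrt{k\log k}$. The closely related arboricity is understood at all densities by the work of Gao, P\'erez-Gim\'enez and Sato \cite{GPS}. For the degeneracy, as far as we know, neither the limit law nor the order of the fluctuations has been determined, even in $G(n,1/2)$.

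In this paper we settle these questions for $d\to\infty$ and $p$ bounded away from $1$. We determine the threshold and the critical window of the $k$-core for growing $k$, up to $k$ linear in $n$ (Theorem \ref{thm:window}). We then show that the degeneracy is given by a deterministic centring and one explicit random correction, which counts the vertices of low degree (Theorem \ref{thm:degeneracy}). This yields the limit law, and a transition from two-point concentration to Gaussian fluctuations at $p\asymp(\log n/n)^{1/3}$.

The main ingredient is a comparison between the peeling process and systems in which the vertices lose edges independently (Proposition \ref{prop:comparison}). For fixed $k$, Janson and Luczak \cite{JL07,JL08} obtained such independence exactly, by running the peeling in continuous time in the configuration model. When the degrees grow, that model is simple with vanishing probability, and distributional results no longer transfer from it. We work with simple graphs throughout, using switchings in the manner of McKay \cite{McK81}. For $d\le n^{2/3}$ we keep the clock of \cite{JL07} and make a relative error of order about $p$. For $d>n^{2/3}$ we remove one vertex at a time, as is done for epidemics and bootstrap percolation in \cite{JLTV12,ST85}, and make a relative error of order about $d^{-1/2}$. The two arguments meet with a factor $\sqrt{\log n}$ to spare in the squared error.

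\section{Definitions and main results}

\subsection{Basic notions and conventions}
Throughout, $G=G(n,p)$ and $d=np$. The degree and the neighbourhood of a vertex $v$ are $d_v$ and $N(v)$, and $N[v]=N(v)\cup\{v\}$. The degeneracy of $G$ is $D$. We fix $\gamma\in(0,1)$. Positive constants $c,C$ may depend on $\gamma$ and may change from line to line. Limits are taken as $n\to\infty$, and \emph{whp} means with probability tending to $1$. We write $\oP$ and $\OP$ for the versions of $o$ and $O$ in probability. The relation $f\sim g$ means $f/g\to1$, and $f\asymp g$ means $c\le f/g\le C$. The standard normal density and distribution function are $\phi$ and $\Phi$.

\subsection{Main results}
For $3\le k\le n-2$ put
\[
\psi_k(y)=\PP\big(\Bin(n-2,y)\ge k-1\big),\qquad p_k=\min_{0<y\le1}\frac{y}{\psi_k(y)} .
\]
Let $y_k$ be the minimizer, and let $s_k=n(1-\psi_k(y_k))$. To describe these quantities we use, for $2\pi<r<n$,
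\[
\sigma(r)=\sqrt{r(1-r/n)},\qquad z(r)=\sqrt{\log\frac{r}{2\pi(1-r/n)}},\qquad b(r)=\sigma(r)z(r)+r\,\Phi(-z(r)).
\]

\begin{lemma}\label{lem:threshold}
The minimizer $y_k$ is unique, and $p_k$ is strictly increasing in $k$. If $k\to\infty$ and $k\le(1-\gamma)n$, then:
\begin{enumerate}
\item $ny_k=k+\sigma(k)z(k)+o(\sigma(k)/\sqrt{\log k})$ and $s_k\sim n\sigma(k)/(k\sqrt{\log k})$;
\item $np_k=k+b(k)+O(\log k)$;
\item $p_{k+1}-p_k\sim1/n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:deterministic}. Our first result describes the birth of the $k$-core.

\begin{theorem}[Critical window]\label{thm:window}
Let $x\in\R$ be fixed, and suppose that
\begin{equation}\label{eq:window}
k\to\infty,\qquad k\le(1-\gamma)n,\qquad p=p_k\Big(1+(x+o(1))\frac{\sqrt{s_k}}{n}\Big).
\end{equation}
Then the probability that $G$ has a nonempty $k$-core tends to $\Phi(x)$. Whp the $k$-core is either empty, or $k$-connected with $n-(1+\oP(1))s_k$ vertices.

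If $M_k$ is the number of edges at which the random graph process first has a nonempty $k$-core, then
\[
\frac{M_k-\binom n2p_k}{\frac12k\sqrt{s_k}}\xrightarrow{\ d\ }\mathcal N(0,1).
\]
The same limit holds for the first time at which there is a $k$-connected subgraph.
\end{theorem}

Extend $k\mapsto p_k$ to real arguments by linear interpolation, and define $\kappa=\kappa(n,p)$ by $p_\kappa=p$. The random correction and the scale of the fluctuations are
\begin{equation}\label{eq:X}
X=\#\{v: d_v<d-\sigma(d)z(d)\},\qquad \omega=\Big(\frac{np^3(1-p)}{\log(np)}\Big)^{1/4}.
\end{equation}

\begin{theorem}[Law of the degeneracy]\label{thm:degeneracy}
Suppose that $d\to\infty$ and $p\le1-\gamma$. Then $\kappa=d-b(d)+O(\log d)$,
\begin{equation}\label{eq:representation}
D=\big\lfloor\kappa-p(X-\E X)\big\rfloor+\oP(\omega),
\end{equation}
and
\begin{equation}\label{eq:law}
\sup_{k\in\mathbb Z}\Big|\PP(D\ge k)-\Phi\Big(\frac{\kappa-k}{\omega}\Big)\Big|\longrightarrow0 .
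\end{equation}
Whp $D$ is also the largest vertex connectivity of a subgraph of $G$.
\end{theorem}

\begin{corollary}\label{cor:twopoint}
Under the same assumptions, there are two deterministic integers such that whp $D$ is one of them if and only if $p=o((\log n/n)^{1/3})$.
\end{corollary}

\begin{remark}
For $p=1/2$, put $z=\sqrt{\log(n/2\pi)}$. Theorem \ref{thm:degeneracy} gives
\[
\frac{2D-n+z\sqrt n+n\Phi(-z)}{(n/\log n)^{1/4}}\xrightarrow{\ d\ }\mathcal N(0,1).
\]
\end{remark}

\begin{remark}
The error in \eqref{eq:representation} is an integer. So if $\omega$ is bounded, the degree sequence determines $D$ exactly whp. The average degree of $G$ fluctuates only by $O(\sqrt p)=o(\omega)$, and therefore does not contribute to the limit law. We do not treat the range $p\to1$.
\end{remark}

\section{Outline of the proof}\label{sec:outline}

In Sections \ref{sec:outline} and \ref{sec:comparison} we assume \eqref{eq:window}. We abbreviate
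\[
s=s_k,\quad \sigma=\sigma(k),\quad z_*=z(k),\quad u=\sqrt{\log k},\quad t_*=\log(p/y_k),\quad T=d^{-1/2},\quad \eps=d^{1/4}n^{-1/2}.
\]
Since $y_k=p_k(1-s/n)$, Lemma \ref{lem:threshold} gives
\begin{equation}\label{eq:scales}
\begin{gathered}
d-k\sim u\sigma,\qquad \sigma\asymp\sqrt d,\qquad t_*\sim s/n,\qquad dt_*\sim\sigma/u,\qquad T\asymp ut_*,\\
s\ge n^{1/2-o(1)},\qquad n/d=o(s),\qquad \eps^2s\asymp1/u .
\end{gathered}
\end{equation}

Call a vertex \emph{light} if its current degree is less than $k$, and \emph{heavy} otherwise. Imagine that each half-edge is deleted at rate $1$. The expected number of light vertices at time $t$, and the total degree they would carry in units of $k-1$, are then
\[
a(t)=n\,\PP\big(\Bin(n-1,pe^{-t})<k\big),\qquad
g(t)=\frac{n(n-1)pe^{-t}}{k-1}\big(e^{-t}-\psi_k(pe^{-t})\big).
\]
The peeling stops when the light vertices have no edges left. The function $g$ has a parabolic bottleneck at $t_*$, where its value is $O(\sqrt s)$. About $s$ vertices are light at that time, so the fluctuation of their number decides whether the peeling gets through. We therefore have to follow the process with an error $o(\sqrt s)$. By the last relation in \eqref{eq:scales}, a relative error $O(\eps)$ is small enough.

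\begin{definition}
A possibly random function $R$ on $[0,T]$ is \emph{negligible} if $\sup_{t\le2t_*}|R(t)|=\oP(\sqrt s)$ and $\sup_{t\le T}|R(t)|=\oP(s^{2/3})$. A function defined on a shorter interval is extended by zero.
\end{definition}

\begin{definition}
Let $(U_w)$ be i.i.d.\ random elements indexed by the vertices and independent of the degree sequence. Let $\tau_w=F(d_w,U_w)\in[0,\infty]$ for a deterministic function $F$. The process $B(t)=\#\{w:\tau_w\le t\}$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\E B-a$ is negligible;
\item[(A2)] for each fixed $\delta\in(0,1)$, we have $\PP(\tau_w\le t_*\mid d_w=\ell)\to1$ uniformly in $\ell\le k+(1-\delta)dt_*$.
\end{enumerate}
\end{definition}

The following proposition is the heart of the paper.

\begin{proposition}[Comparison with independent vertices]\label{prop:comparison}
On a suitable probability space carrying $G$, there are a time $\theta\in[0,\infty]$, a process $A$ on $[0,\theta\wedge T]$, admissible processes $A^-,A^+$ and a negligible $R\ge0$ such that the following hold whp.
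\begin{enumerate}
\item[(i)] The $k$-core has at most $n-A(\theta\wedge T)$ vertices, with equality if $\theta\le2t_*$.
\item[(ii)] $A^-\le A\le A^+$ on $[0,\theta\wedge T]$.
\item[(iii)] $g+A-a\ge-R$ on $[0,\theta\wedge T]$. If $\theta\le T$, then $g(\theta)+A(\theta)-a(\theta)\le R(\theta)$.
\end{enumerate}
\end{proposition}

We prove it in Section \ref{sec:comparison}. In Section \ref{sec:proofs} we combine it with three lemmas, whose proofs are in the appendices and do not depend on the proposition. Put
\[
J=\{t: n|t-t_*|\le s^{9/10}\}\subset[0,2t_*].
\]

\begin{lemma}[The bottleneck]\label{lem:bottleneck}
\begin{enumerate}
\item We have $a(t_*)\sim s$ and $a(T)\ge2n/\sqrt d$. On $[0,3t_*]$ we have $a=O(s)$ and $a'=O(n)$. On $[0,2T]$ we have $a\le sn^{o(1)}$ and $a'\le n^{1+o(1)}$.
\item For fixed $\eta\in\R$, we have $n\PP(d_w<k+\eta\, dt_*)\sim e^{\eta-1}s$.
\item Both $g(t_*)$ and $\min_{[0,T]}g$ are $-(x+o(1))\sqrt s$. On $[0,T]\setminus J$ we have $g\ge cs^{4/5}$.
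\end{enumerate}
\end{lemma}

It follows from (1) and \eqref{eq:scales} that, if $t'=t'(t)\ge0$ satisfies $t'-t=O(n^{-1}+\eps(t+t_*))$, then
\begin{equation}\label{eq:negligible}
a(t')-a(t),\qquad \eps\, t\,a'(t'),\qquad \eps\,(a(t)+nt)\qquad\text{are negligible.}
\end{equation}

\begin{lemma}[The random correction]\label{lem:correction}
For $(U_w)$ as above and every bounded function $f$,
\begin{equation}\label{eq:variance}
\Var\sum_wf(d_w,U_w)\le2n\Var f(d_1,U_1).
\end{equation}
The variable $(X-\E X)/\sqrt s$ converges in law to $\mathcal N(0,1)$. If $B$ is admissible, then
\[
\sup_{t\in J}|B(t)-a(t)-(X-\E X)|=\oP(\sqrt s),\qquad \sup_{t\le T}|B(t)-a(t)|=\oP(s^{2/3}),
\]
and $t\mapsto\int_0^t|B-a|$ is negligible.
\end{lemma}

\begin{lemma}[Small cores and connectivity]\label{lem:small}
\begin{enumerate}
\item Under \eqref{eq:window}, whp $G$ has no nonempty subgraph of minimum degree at least $k$ on at most $n-n/\sqrt d$ vertices.
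\item Suppose only that $d\to\infty$ and $p\le1-\gamma$. Then whp, for every $j\ge(1-\gamma/4)d$, every nonempty induced subgraph of minimum degree at least $j$ is $j$-connected.
\end{enumerate}
\end{lemma}

We also use the de Moivre--Laplace estimates in the following form. Suppose that $N=n(1+O(u/\sigma))$, that $Ny$ and the integer $\ell$ are $k+O(u\sigma)$, and that $z=(Ny-\ell)/\sigma$. Stirling's formula and summation, as in \cite[Chapter VII]{Fel68}, give
\begin{equation}\label{eq:binomial}
\PP(\Bin(N,y)=\ell)=\Big(1+O\Big(\frac{u^3}{\sigma}\Big)\Big)\frac{\phi(z)}{\sigma},\qquad
\PP(\Bin(N,y)\le\ell)=\Big(1+O\Big(\frac{u^3}{\sigma}\Big)\Big)\Phi(-z).
\end{equation}
Note that $z_*\sim u$ and $\phi(z_*)=\sigma/k$.

\section{Comparison with independent vertices}\label{sec:comparison}

We prove Proposition \ref{prop:comparison} in six steps. Steps 1--3 treat $d\le n^{2/3}$, where $p\le\eps$. Steps 4--6 treat $d>n^{2/3}$, where $d^{-1/2}\le\eps$.
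\begin{enumerate}
\item[Step 1.] Delete edges one at a time, and compute the rate at which a heavy vertex loses them.
\item[Step 2.] Bound the degrees by independent death processes.
\item[Step 3.] Express the total degree of the light vertices through their number.
\item[Step 4.] Compute conditional edge probabilities among the vertices of low degree.
\item[Step 5.] Delete vertices one at a time, and bound the degrees by independent chains.
\item[Step 6.] Compare these chains with $a$ and $g$.
\end{enumerate}
In both ranges we first sample the degrees. We then generate the history of the peeling from auxiliary independent randomness, and finally sample $G$ from its conditional law given the degrees and the history. The processes $A^\pm$ are defined for every degree sequence. On exceptional events of probability $o(1)$, the other objects may be defined arbitrarily.

\subsection{Step 1. Deletion rates in the sparse range}
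Let $d\le n^{2/3}$ and $\Delta=2d+\log^2n$. Then
\begin{equation}\label{eq:Delta}
\frac{\Delta^2}{nd}=O(\eps),\qquad \frac{\Delta^3}{nd}=O(\eps d).
\end{equation}
Whp all degrees are at most $\Delta$ and their sum is $(1+o(1))nd$, and we assume this.

Write $d_w(t)$ for the current degrees and $M(t)$ for their sum. At each time one non-isolated light vertex is \emph{active}. At rate $M(t)$ we delete a uniformly chosen edge at the active vertex. At the start, and whenever the active vertex becomes isolated, the non-isolated light vertex with the smallest label becomes active. Let $\theta$ be the first time at which there is no such vertex, and let $A(t)$ count the light vertices, including the isolated ones. No edge of the $k$-core is ever deleted, and at time $\theta$ the heavy vertices span a graph of minimum degree at least $k$. This proves (i).

We halt the process if $M$ falls below $nd/2$. Until the process ends, $e^{2t}M(t)$ is a martingale, with predictable quadratic variation $O(ndT)$ on $[0,T]$. Also $\Var M(0)\le2nd$. By Doob's inequality, whp no halting occurs on $[0,\theta\wedge T]$, and uniformly on this interval
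\begin{equation}\label{eq:M}
M(t)=n(n-1)pe^{-2t}+\OP(\sqrt{nd}).
\end{equation}

Condition on the history up to some time, which consists of the initial degrees and of the deleted edges with their deletion times. The likelihood of this history is the same for all initial graphs compatible with it. So the current graph is uniform among the graphs with the current degrees that contain no deleted edge. Let $v$ be active, and call $w$ \emph{blocked} if $vw$ has been deleted. At most $\Delta$ vertices are blocked. Every other deleted edge has an isolated endpoint and imposes no restriction.

Let $w$ be heavy and not blocked. From a graph containing $vw$, choose ordered edges $(i,j)$ and $(i',j')$ such that
\[
i\notin N[v],\qquad i\text{ is not blocked},\qquad i'\notin N[w],\qquad j,j'\notin\{v,w,i,i'\},\qquad j'\notin N[j].
\]
Here neighbourhoods refer to the current graph, and $i=i'$ is allowed. Replace $vw,ij,i'j'$ by $vi,wi',jj'$. There are $M^2-O(M\Delta^2)$ such switchings. To reverse one in a graph not containing $vw$, choose $i\in N(v)$, $i'\in N(w)$, and an ordered edge $(j,j')$ with $j,j'\notin\{v,w,i,i'\}$, $j\notin N(i)$ and $j'\notin N(i')$. There are $d_v(t)d_w(t)(M-O(\Delta^2))$ choices. By double counting and \eqref{eq:Delta}, the edge $vw$ is present with conditional probability $(1+O(\eps))d_v(t)d_w(t)/M$.

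Let $r_w(t)$ be the rate, given the history, at which the edge from the active vertex to $w$ is deleted. We have shown that, for a constant $C_0$ and $c_\pm=1\pm C_0\eps$, every heavy $w$ satisfies
\begin{equation}\label{eq:rates}
c_-\,d_w(t)\,\ind\{w\text{ is not blocked}\}\le r_w(t)\le c_+\,d_w(t).
\end{equation}

\subsection{Step 2. Independent death processes}
Let $(\Pi_w)$ be independent Poisson processes of unit intensity on $[0,\infty)^2$, independent of the degrees. We generate the history by deleting the edge from the active vertex to $w$ at time $t$ whenever $\Pi_w$ has a point $(t,h)$ with $h\le r_w(t-)$.

Let $Z_w^\pm$ start at $d_w$ and decrease by one at each point $(t,h)\in\Pi_w$ with $h\le c_\pm Z_w^\pm(t-)$. These are pure death processes, so
\[
Z_w^\pm(t)\text{ has law }\Bin(n-1,pe^{-c_\pm t}).
\]
Let $\tau_w^+$ be the first time at which $Z_w^+<k$. By \eqref{eq:rates}, $Z_w^+(t)\le d_w(t)$ up to and including the time at which $w$ becomes light. Thus $A\le A^+$, where $A^+$ counts the $\tau^+_w$. Since $\E A^+(t)=a(c_+t)$, condition (A1) follows from \eqref{eq:negligible}.

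For the other bound we must account for blocking. An active vertex has fewer than $k\le\Delta/2$ edges, and deletions occur at rate at least $nd/2$. By a Poisson tail bound and a union bound, whp no vertex is active for longer than $\zeta=8\Delta/(nd)$. On this event, if a heavy vertex $w$ is blocked just before time $t$, then
\begin{equation}\label{eq:lost}
\Pi_w\text{ has a point in }[t-\zeta,t)\times[0,2\Delta].
\end{equation}
Call a jump of $Z_w^-$ at time $t$ \emph{lost} if \eqref{eq:lost} holds, and let $L_w(t)$ count the lost jumps up to time $t$. The process $Z_w^-+L_w$ is nonincreasing. If it jumps while it is equal to the degree of the heavy vertex $w$, then by \eqref{eq:rates} that degree jumps too. Hence $d_w(t)\le Z_w^-(t)+L_w(t)$ as long as $w$ is heavy. Let $\tau_w^-$ be the first time at which $Z_w^-+L_w<k$, and let $A^-$ count these times. Then $A^-\le A$, which completes (ii).

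To check (A1) for $A^-$, condition on $Z_w^-(t)=\ell$, where $t\le T$. Each of the other $n-1-\ell$ potential half-edges independently contributes at most one jump time in $[0,t]$, with density at most $p/(1-p)\le2p$. As $pT\to0$, the jump times are dominated by a Poisson process of rate $3d$. Given the path of $Z^-_w$, the points of $\Pi_w$ above the graph of $c_-Z_w^-$ still form a Poisson process. Therefore, for every $\ell$, the variable $L_w(t)$ is stochastically dominated by the number $L^*$ of pairs at distance at most $\zeta$ in a Poisson process of rate $4\Delta$ on $[0,t]$. By \eqref{eq:Delta},
\[
\E L^*\le16\Delta^2\zeta t=O(\eps dt).
\]
The probabilities $\PP(Z_w^-(t)=\ell)$ increase in $\ell$ for $\ell\le k$, and $a'(c_-t)=nk\,\PP(Z_w^-(t)=k)$. Consequently
\[
0\le a(c_-t)-\E A^-(t)\le n\sum_{j\ge1}\PP(Z_w^-(t)=k-j)\,\PP(L^*\ge j)\le\frac{a'(c_-t)}{k}\,\E L^*=O(\eps t\,a'(c_-t)).
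\]
Now (A1) follows from \eqref{eq:negligible}.

For (A2), the case $\ell<k$ is trivial. Given $d_w=\ell\in[k,k+dt_*]$, the variable $\ell-Z_w^\pm(t_*)$ is binomial with mean $(1+o(1))dt_*\to\infty$. The conditional mean of $L_w(t_*)$ is $O(\Delta^2\zeta t_*)=o(dt_*)$. The inequalities of Chebyshev and Markov give (A2) for both processes.

\subsection{Step 3. The total degree of the light vertices}
Let $H(t)$ be the sum of the degrees of the heavy vertices. Then $M-H\ge0$, with equality at time $\theta$. The quantity
\[
\Lambda(t)=\sum_w\max\{d_w(t),k-1\}=H(t)+(k-1)A(t)
\]
decreases by one whenever a heavy vertex loses an edge, and does not change otherwise. The blocked vertices have total degree at most $\Delta^2$. So by \eqref{eq:Delta} and \eqref{eq:rates}, $\Lambda$ jumps at rate $H+O(\eps nd)$.

Let $Z(t)$ be a pure death process of unit rate with $Z(0)$ of law $\Bin(n-1,p)$, and put
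\[
h(t)=n\,\E[Z(t)\ind\{Z(t)\ge k\}]=n(n-1)pe^{-t}\psi_k(pe^{-t}).
\]
The same reasoning gives $(h+(k-1)a)'=-h$. By the definition of $g$,
\begin{equation}\label{eq:gh}
(k-1)g(t)=n(n-1)pe^{-2t}-h(t).
\end{equation}
The difference $\mathcal E=\Lambda-h-(k-1)a$ therefore satisfies
\[
\mathcal E(t)=\mathcal E(0)-\int_0^t\mathcal E+(k-1)\int_0^t(A-a)+O(\eps ndt)+\mathcal M(t),
\]
where $\mathcal M$ is a martingale with predictable quadratic variation $O(ndT)$. The variable $\mathcal E(0)$ is centred, and has variance at most $2nd$ by \eqref{eq:variance}. Since $n/d=o(s)$, both $\mathcal E(0)/d$ and $\mathcal M/d$ are negligible. So is $\int_0^t|A-a|$, by (ii) and Lemma \ref{lem:correction}. By \eqref{eq:negligible} and Gr\"onwall's inequality, $\mathcal E/d$ is negligible. Together with \eqref{eq:M} and \eqref{eq:gh}, this shows that
\[
\frac{M-H}{k-1}-(g+A-a)
\]
is negligible on $[0,\theta\wedge T]$. This proves (iii), and hence the proposition for $d\le n^{2/3}$.

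\subsection{Step 4. Edge probabilities in the dense range}
Now let $d>n^{2/3}$. Put
\[
W(\ell)=\{w:d_w\le\ell\},\qquad \ell_0=\lfloor k+3\sqrt d\rfloor,\qquad \ell_1=\lfloor k+3dt_*\rfloor,\qquad W=W(\ell_0).
\]
Whp the degree sequence has the following properties, which we assume.
\begin{enumerate}
\item[(D1)] $|d_v-d|\le\sqrt d\log n$ for all $v$.
\item[(D2)] $|W|\le n/\log^2n$, and the sets $W\setminus W(\ell_0-1)$ and $W(\ell_1)$ have size at most $n/\sqrt d$.
\item[(D3)] At most $i_0=s/\log n$ vertices have degree less than $k-\sqrt d$.
\end{enumerate}
Indeed, (D1) is Chernoff's bound. By \eqref{eq:binomial}, the four counts in (D2) and (D3) have expectations $nd^{-1/2+o(1)}$, $nd^{-1+o(1)}$, $O(s)$ and $O(se^{-cu})$, respectively, so Markov's inequality applies.

Let $e(U,U')$ be the number of ordered adjacent pairs in $U\times U'$. Let $W_v(\ell)$ be the set of vertices of degree at most $\ell-1$ in $G-v$. Denote by $\mathcal Q$ the event that the following hold.
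\begin{enumerate}
\item[(Q1)] $\big|e(U,U')-p|U||U'|\big|\le C\sqrt{d|U||U'|}$ whenever $|U|,|U'|\ge\gamma d/4$.
\item[(Q2)] $\big||N(v)\cap W_v(\ell)|-p|W_v(\ell)|\big|\le\sqrt d$ for all $v,\ell$ with $|W_v(\ell)|\le n/\log^2n$.
\end{enumerate}
Then $\PP(\mathcal Q^c)\le n^{-10}$ if $C$ is large. For (Q1), Bernstein's inequality and $d^{3/2}\ge n$ bound the failure probability for each of the at most $4^n$ pairs of sets by $e^{-2n}$. For (Q2), the set $W_v(\ell)$ is independent of $N(v)$, and each failure probability is at most $e^{-c\log^2n}$.

We have $N(v)\cap W_v(\ell)=N(v)\cap W(\ell)$ and $W(\ell-1)\setminus\{v\}\subset W_v(\ell)\subset W(\ell)$. So on $\mathcal Q$, by (D2), every vertex $v$ satisfies
\begin{equation}\label{eq:neighbours}
|N(v)\cap W|=p|W|+O(\sqrt d),\qquad |N(v)\cap W(\ell_1)|\le2\sqrt d .
\end{equation}

We shall query pairs inside $W$ adaptively, learning for each whether it is an edge. Given the degrees and the answers so far, $G$ is uniform among the compatible graphs. The conditional probability of $\mathcal Q^c$ is a martingale, so whp it stays below $n^{-5}$ throughout. We claim that, as long as it does, each unqueried pair $v,w\in W$ is an edge with conditional probability
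\begin{equation}\label{eq:edge}
\pi=(1+O(\eps))\,\pi_0,\qquad \pi_0=\frac{d_vd_w}{nd}.
\end{equation}

To see this, use the switching that replaces $vw,ij$ by $vi,wj$, where $i,j\notin W$. It preserves the degrees and all the answers. Put $n'=n-|W|$. On $\mathcal Q$, by (D1), (D2) and \eqref{eq:neighbours},
\[
|N(v)\setminus W|=\frac{d_vn'}{n}+O(\sqrt d),\qquad |W^c\setminus N(v)|=(1+O(\eps))(1-p)n',
\]
and likewise for $w$. Here we used $\sqrt d\log n=O(\eps n)$. By (Q1), a graph in $\mathcal Q$ that contains $vw$ admits
\[
e\big(W^c\setminus N(v),\,W^c\setminus N(w)\big)=(1+O(\eps))\,p(1-p)^2n'^2
\]
switchings. In a graph in $\mathcal Q$ without $vw$, the reverse switchings correspond to the pairs of distinct non-adjacent vertices in $(N(v)\setminus W)\times(N(w)\setminus W)$. By (Q1) there are
\[
(1+O(\eps))(1-p)\,d_vd_w\,n'^2/n^2
\]
of them. Outside $\mathcal Q$ both counts are at most $n^2$. Double counting gives
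\[
\pi(1-p)=(1+O(\eps))(1-\pi)\pi_0+O(n^{-4}).
\]
Since $\pi_0=p+O(\eps)$ by (D1), and $1-p\ge\gamma/2$, this proves \eqref{eq:edge}.

\subsection{Step 5. Independent chains}
Put $\lambda=k/(nd)$ and $I=\lfloor T/\lambda\rfloor$. We remove vertices $v_1,v_2,\ldots$ of $W$, one per step, for at most $I$ steps. A vertex of $W$ is light after step $i$ if it has fewer than $k$ neighbours outside $\{v_1,\ldots,v_i\}$. Let $A_i$ be the number of these vertices, including the removed ones. If $A_i=i$, we stop and put $\theta=i\lambda$. Otherwise $v_{i+1}$ is an unremoved light vertex of $W$ with the smallest degree in $G$, ties being broken by label. We then query its pairs with all heavy vertices of $W$, none of which has been queried before. If we have not stopped by step $I$, put $\theta=\infty$. Finally let $A(t)=A_{\lfloor t/\lambda\rfloor}$.

Let $(U_{i,w})$ be independent uniform variables on $[0,1]$, independent of the degrees. We answer the query $v_iw$ positively when $U_{i,w}$ is at most the conditional probability of that edge. Put
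\[
\eps_i=\eps\log n\quad(i\le i_0),\qquad \eps_i=\eps\quad(i>i_0).
\]
The vertices in (D3) are light from the start and are removed first. With (D1), this gives $d_{v_i}=(1+O(\eps_i))k$. A heavy $w\in W$ has $k\le d_w\le\ell_0=(1+O(\eps))k$. By \eqref{eq:edge}, each query in step $i$ is therefore answered positively with conditional probability $\pi=(1+O(\eps_i))\lambda k$. For a large constant $C_1$ and $\lambda_i^\pm=(1\pm C_1\eps_i)\lambda$, we obtain
\begin{equation}\label{eq:nested}
\lambda_i^-\ell\le\pi\le\lambda_i^+\ell\qquad\text{for all }k\le\ell\le\ell_0 .
\end{equation}

For every vertex $w$ define
\[
Z_w^\pm(0)=d_w,\qquad Z_w^\pm(i)=Z_w^\pm(i-1)-\ind\{U_{i,w}\le\lambda_i^\pm Z_w^\pm(i-1)\},\qquad \tau_w^\pm=\lambda\min\{i:Z_w^\pm(i)<k\},
\]
and let $A^\pm$ count the $\tau_w^\pm$. By (D1), the expected decrease of either chain up to time $t$, that is, in $\lfloor t/\lambda\rfloor$ steps, is at most $(1+o(1))dt$. Since $dt_*\ge n^{1/4}$, Chernoff's bound shows that whp
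\begin{equation}\label{eq:confined}
\{w:\tau_w^-\le T\}\subset W,\qquad \{w:\tau_w^+\le2t_*\}\subset W(\ell_1).
\end{equation}

For $w\in W$, induction on $i$ using \eqref{eq:nested} gives two statements. If $w$ is heavy after step $i$, then its current degree is at most $Z_w^-(i)$. If $Z_w^+(i)\ge k$, then its current degree is at least $Z_w^+(i)$. These statements and the first inclusion in \eqref{eq:confined} prove (ii).

No light vertex belongs to the $k$-core, which gives the inequality in (i). Suppose that $\theta\le2t_*$, and let $S$ be the set of removed vertices. Every vertex of $W\setminus S$ has at least $k$ neighbours outside $S$. Moreover $S\subset W(\ell_1)$ by \eqref{eq:confined}. So by \eqref{eq:neighbours}, every vertex outside $W$ has more than $k+3\sqrt d-2\sqrt d$ neighbours outside $S$. Thus the $k$-core is $G-S$, and (i) follows.

\subsection{Step 6. The law of the chains}
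Fix one sign and omit it. The function $f_i(\ell)=\PP(Z_w(i)<\ell)$ satisfies
\begin{equation}\label{eq:recursion}
f_i(\ell)=(1-\lambda_i\ell)f_{i-1}(\ell)+\lambda_i\ell\, f_{i-1}(\ell+1),\qquad k\le\ell\le k+I.
\end{equation}
The coefficients are nonnegative, because $\lambda_i\sim1/n$ and $I=O(n/\sqrt d)$. Put
\[
\alpha_t(\ell)=\PP(\Bin(n-1,pe^{-t})<\ell),\qquad \beta_t(\ell)=\PP(\Bin(n-1,pe^{-t})=\ell).
\]
For $t\le2T$ and $\ell$ as above,
\[
\partial_t\alpha_t(\ell)=\ell\beta_t(\ell),\qquad \partial_t\log\beta_t(\ell)=\frac{(n-1)pe^{-t}-\ell}{1-pe^{-t}}=O(u\sqrt d+I)=O(\eps n).
\]
Replacing $f_{i-1}$ by $\alpha_t$ on the right of \eqref{eq:recursion} gives $\alpha_t(\ell)+\lambda_i\partial_t\alpha_t(\ell)$. This lies between the two values $\alpha_{t+(1\pm C\eps)\lambda_i}(\ell)$. Put $t_i=\lambda_1+\dots+\lambda_i$. Since $f_0=\alpha_0$ and \eqref{eq:recursion} is monotone, induction gives
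\[
\alpha_{(1-C\eps)t_i}(\ell)\le f_i(\ell)\le\alpha_{(1+C\eps)t_i}(\ell),\qquad k\le\ell\le k+I-i.
\]
For $i=\lfloor t/\lambda\rfloor$ we have $t_i=t+O(n^{-1}+\eps(t+t_*))$, by the choice of $i_0$. Taking $\ell=k$ and using \eqref{eq:negligible}, we obtain (A1).

While a chain is at least $k$, it decreases in each step with probability at least $(1-o(1))\lambda k$. A binomial variable with this success probability and $\lfloor t_*/\lambda\rfloor$ trials has mean $(1-o(1))dt_*\to\infty$. This gives (A2).

It remains to prove (iii). By construction $A(t)-t/\lambda\ge0$ on $[0,\theta\wedge T]$, with equality at $\theta$ if $\theta\le T$. So it suffices to show that $g(t)-a(t)+t/\lambda$ is negligible. For $\ell\le k$ and $t\le T$,
\[
\frac{\beta_t(\ell-1)}{\beta_t(\ell)}\le\frac{k}{de^{-t}}\le1-\frac{c}{\sqrt d}.
\]
Hence $n\sum_{\ell<k}\ell\beta_t(\ell)=(k-O(\sqrt d))\,a(t)$. The identity \eqref{eq:gh}, which holds for all $d$, now gives
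\[
g(t)=\frac{n(n-1)p}{k-1}(e^{-2t}-e^{-t})+\frac{n}{k-1}\sum_{\ell<k}\ell\beta_t(\ell)
=a(t)-\frac t\lambda+O\Big(\frac{a(t)+nt}{\sqrt d}\Big).
\]
The error is negligible by \eqref{eq:negligible}. This completes the proof of Proposition \ref{prop:comparison}. \qed

\section{Critical window and degeneracy}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Put $\xi=(X-\E X)/\sqrt s$. By Lemmas \ref{lem:bottleneck} and \ref{lem:correction}, whp $g+A^--a>R$ on $[0,T]\setminus J$. By parts (ii) and (iii) of Proposition \ref{prop:comparison}, whp either $\theta\in J$ or $\theta>T$.

If $\theta\in J$, the core has exactly $n-A(\theta)=n-(1+\oP(1))s$ vertices. It is $k$-connected by Lemma \ref{lem:small}(2), applied with $\gamma/2$. If $\theta>T$, then $A(T)\ge A^-(T)\ge n/\sqrt d$ whp, and the core is empty by Lemma \ref{lem:small}(1).

To decide between these cases, note that Lemmas \ref{lem:bottleneck} and \ref{lem:correction} also give
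\[
\inf_J\,(g+A^--a)\ge(\xi-x-\oP(1))\sqrt s,\qquad (g+A^+-a)(t_*)=(\xi-x+\oP(1))\sqrt s .
\]
Fix $\delta>0$. Up to events of probability $o(1)$, parts (ii) and (iii) exclude $\theta\in J$ when $\xi>x+\delta$, and exclude $\theta\ge t_*$ when $\xi<x-\delta$. Since $\xi$ is asymptotically standard normal and $\delta$ is arbitrary,
\begin{equation}\label{eq:symdiff}
\PP\big(\{D\ge k\}\,\triangle\,\{\xi\le x\}\big)\longrightarrow0 .
\end{equation}
In particular, the probability of a nonempty $k$-core tends to $\Phi(x)$. So does the probability of a $k$-connected subgraph.

Finally, $G(n,p)$ is the random graph process stopped after an independent $\Bin(\binom n2,p)$ number of edges. Since $\sqrt{nd}=o(k\sqrt s)$, this number is $\binom n2p_k+(x+\oP(1))\frac12k\sqrt s$. The limit law of both hitting times follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:degeneracy}]
By Lemma \ref{lem:threshold}, applied with $\gamma/2$, the number $\kappa$ is well defined and $d=\kappa+b(\kappa)+O(\log d)$. For $r\sim d$ we have $b(r)=O(\sqrt{d\log d})$ and $b'(r)=O(\sqrt{\log d/d})$. Hence $\kappa=d-b(d)+O(\log d)$.

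For integers $k\sim d$, the same lemma gives $p\sqrt{s_k}\sim\omega$ and $p-p_k=(1+o(1))(\kappa-k)/n$. Therefore
\begin{equation}\label{eq:translate}
p=p_k\Big(1+(1+o(1))\frac{\kappa-k}{\omega}\cdot\frac{\sqrt{s_k}}{n}\Big).
\end{equation}
Put $Y=\kappa-p(X-\E X)$. The variable $(Y-\kappa)/\omega$ is asymptotically standard normal by \eqref{eq:cltX} below.

Consider any sequence of integers $k\sim d$ along which $(\kappa-k)/\omega\to x\in[-\infty,\infty]$. If $x$ is finite, then \eqref{eq:symdiff} and \eqref{eq:translate} give
\[
\PP(\{D\ge k\}\,\triangle\,\{Y\ge k\})\to0.
\]
If $x=\infty$, both events have probability tending to $1$, and if $x=-\infty$, both have probability tending to $0$. For the first event this follows from \eqref{eq:translate}, Theorem \ref{thm:window} and monotonicity in $p$. Monotonicity in $k$ handles the integers with $|k-\kappa|>\sqrt d$, since $\omega=o(\sqrt d)$. By passing to subsequences, we conclude that
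\begin{equation}\label{eq:uniform}
\sup_{k\in\mathbb Z}\PP\big(\{D\ge k\}\,\triangle\,\{Y\ge k\}\big)\longrightarrow0 .
\end{equation}
This proves \eqref{eq:law}.

Next fix $\delta,K>0$. Choose a bounded number of integers, running from $\lfloor\kappa-K\omega\rfloor$ to $\lceil\kappa+K\omega\rceil$, with consecutive gaps at most $\max\{1,\delta\omega\}$. By \eqref{eq:uniform}, with probability at least $1-2\Phi(-K)-o(1)$ the integers $D$ and $\lfloor Y\rfloor$ lie in the same half-open gap. They then differ by at most $\delta\omega$. This proves \eqref{eq:representation}.

No subgraph has connectivity larger than $D$. Since $D=(1+\oP(1))d$, the $D$-core is $D$-connected whp by Lemma \ref{lem:small}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:twopoint}]
The condition on $p$ is equivalent to $\omega\to0$. If it holds and $k$ is an integer nearest to $\kappa$, then $D\in\{k-1,k\}$ whp by \eqref{eq:law}. If $\omega\ge c$ along a subsequence, then by \eqref{eq:law} any two values have total probability at most $2\Phi(1/c)-1+o(1)$ along that subsequence.
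\end{proof}

\appendix

\section{Properties of the threshold}\label{app:deterministic}

\begin{proof}[Proof of Lemma \ref{lem:threshold}]
Write $\psi=\psi_k$. We have
\begin{equation}\label{eq:psi}
y\psi'(y)=(k-1)\PP(\Bin(n-2,y)=k-1),\qquad -\frac{\psi''(y)}{\psi'(y)}=\frac{(n-3)y-(k-2)}{y(1-y)} .
\end{equation}
The derivative of $y/\psi$ has the sign of $\psi-y\psi'$. This function vanishes at $0$, decreases up to $(k-2)/(n-3)$, and then increases to the value $1$ at $y=1$. It thus has a unique zero in $(0,1)$, which is the minimizer $y_k$. Since $\psi_{k+1}<\psi_k$ on $(0,1)$, we have $p_{k+1}>p_k$.

We use the notation $\sigma,z_*,u$ of Section \ref{sec:outline}. Put $ny=k+\sigma z$ with $z=z_*+\eta/u$ and $\eta$ bounded. By \eqref{eq:binomial} and \eqref{eq:psi},
\[
y\psi'(y)=e^{-\eta}+o(1),\qquad 1-\psi(y)\sim e^{-\eta}\frac{\sigma}{ku}.
\]
So $y_k$ corresponds to $\eta=o(1)$, which proves (1). For $|\eta|\le1$, the error terms in \eqref{eq:binomial} give
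\[
\frac{ny}{\psi(y)}=k+\sigma z+k\Phi(-z)+O(u^2).
\]
The function $\sigma z+k\Phi(-z)$ is convex for $z>0$ and has its minimum there at $z_*$. This proves (2).

Finally, $p_{k+1}-p_k$ lies between the values at $y_{k+1}$ and at $y_k$ of
\[
\frac{y}{\psi_{k+1}(y)}-\frac{y}{\psi_k(y)}=\frac{y\,\PP(\Bin(n-2,y)=k-1)}{\psi_k(y)\psi_{k+1}(y)} .
\]
By (1) and \eqref{eq:binomial}, both values are $(1+o(1))/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bottleneck}]
Put $y=pe^{-t}$. By Lemma \ref{lem:threshold} and \eqref{eq:scales}, uniformly for $t\le2T$,
\[
\frac{ny-k}{\sigma}=z_*-(1+o(1))\frac{d(t-t_*)}{\sigma}+o(1/u).
\]
This is $z_*+(1+o(1))/u$ at $t=0$, and $z_*+o(1/u)$ at $t_*$. It is $z_*+O(1/u)$ on $[0,3t_*]$ and $z_*+O(1)$ on $[0,2T]$. At $T$ it is at most $z_*-1/2$. Also $a'(t)=nk\,\PP(\Bin(n-1,y)=k)$. Parts (1) and (2) now follow from \eqref{eq:binomial}. In particular $a(T)\ge se^{cu}\ge2n/\sqrt d$.

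For (3), let $f(y)=n(y/p_k-\psi_k(y))$. This function is nonnegative, and vanishes together with its derivative at $y_k$. Uniformly on $[0,T]$,
\[
g(t)=(1+o(1))\big(f(y)-ne^{-t}(p/p_k-1)\big)=(1+o(1))f(y)-(x+o(1))\sqrt s .
\]
This proves the first assertion. By \eqref{eq:psi}, $f$ is convex on the range of $y$ under consideration. For $t\le2t_*$ we have $\psi_k'(y)\asymp1/p$, and hence $f''(y)\asymp nu\sigma/p^2$. Thus
\[
f(y)\ge c\,nu\sigma(t-t_*)^2\ge c\,n^2(t-t_*)^2/s\qquad(t\le2t_*).
\]
At the endpoints of $J$ this is at least $cs^{4/5}$. By convexity the same bound holds on $[0,T]\setminus J$.
\end{proof}

\section{Fluctuations of the random correction}

\begin{proof}[Proof of Lemma \ref{lem:correction}]
For $v\ne w$, the variables $f(d_v,U_v)$ and $f(d_w,U_w)$ are conditionally i.i.d.\ given the indicator of the edge $vw$. Their covariance is therefore the variance of the conditional expectation of $f(d_v,U_v)$ given this indicator. For fixed $v$, these $n-1$ conditional expectations are orthogonal projections after centring. So the covariances sum over $w\ne v$ to at most $\Var f(d_v,U_v)$. This proves \eqref{eq:variance}.

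We next show, assuming only $d\to\infty$ and $p\le1-\gamma/2$, that
\begin{equation}\label{eq:cltX}
\E X\sim\omega^2/p^2,\qquad p(X-\E X)/\omega\xrightarrow{\ d\ }\mathcal N(0,1).
\end{equation}
Apply \eqref{eq:binomial} with $\lfloor d\rfloor$ in place of $k$. It gives $\E X\sim n\sigma(d)/(d\sqrt{\log d})=\omega^2/p^2\to\infty$. The variable $X$ is a sum of indicators with a common mean $q=o(1)$, each a decreasing function of the independent edge variables. For such sums, the total variation distance to the Poisson law with the same mean is at most
\[
(\Var X-\E X+2nq^2)/\E X;
\]
see \cite[Chapter 2]{BHJ92}. Two of the indicators have covariance $p(1-p)\PP(\Bin(n-2,p)=\ell)^2=O(p/d^2)$, where $\ell$ is the largest degree counted by $X$. The covariances thus sum to $O(n/d)=o(\E X)$. So the distance tends to zero, and \eqref{eq:cltX} follows. Under \eqref{eq:window} we have $\omega/p\sim\sqrt s$, which gives the stated limit.

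Now let $B$ be admissible. Since $d-ny_k\sim dt_*$ and $\sigma(d)z(d)=\sigma z_*+O(u^2)$, the cutoff in \eqref{eq:X} is $k+(1+o(1))dt_*$. The events $\{\tau_w\le t_*\}$ and $\{w\text{ is counted by }X\}$ both have probability $(1+o(1))s/n$. By (A2) and Lemma \ref{lem:bottleneck}(2), their intersection has probability at least $(e^{-\delta}-o(1))s/n$ for every $\delta\in(0,1)$. Hence their symmetric difference has probability $o(s/n)$, and \eqref{eq:variance} gives
\begin{equation}\label{eq:BX}
\Var(B(t_*)-X)=o(s).
\end{equation}

To obtain uniformity in $t$ we use the dyadic argument of Rademacher and Menshov. Let $K$ be an interval and $\mu=n\PP(\tau_w\in K)$. We claim that
\begin{equation}\label{eq:chaining}
\sup_{K'}\big|\#\{w:\tau_w\in K'\}-n\PP(\tau_w\in K')\big|=\OP(\sqrt\mu\log n+1),
\end{equation}
where $K'$ ranges over the subintervals of $K$. After adding an independent uniform variable to $U_w$, we can write $\tau_w$ as a nondecreasing function of a uniform variable determined by $(d_w,U_w)$. So we may assume that $\tau_w$ is uniform. Split $K$ dyadically, down to level $\lceil\log_2n\rceil$. On each level, the variances of the counts in the cells sum to at most $2\mu$, by \eqref{eq:variance}. The largest absolute centred count on that level thus has $L^2$ norm at most $\sqrt{2\mu}$. An initial segment of $K$ is a union of at most one cell per level and a part of a cell of the last level. That part contributes at most the absolute centred count of its cell plus $2$. This proves \eqref{eq:chaining}.

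By (A1) and Lemma \ref{lem:bottleneck}(1), we have $\mu=O(s^{9/10})$ for $K=J$, and $\mu\le sn^{o(1)}$ for $K=[0,T]$. Since $s\ge n^{1/2-o(1)}$, both supremum bounds follow from \eqref{eq:BX}, \eqref{eq:chaining} and (A1). Finally, \eqref{eq:variance} and (A1) give
\[
\E\int_0^{2t_*}|B-a|=O(t_*\sqrt s)=o(\sqrt s).
\]
Together with the second supremum bound, this shows that the integral is negligible.
\end{proof}

\section{Proof of Lemma \ref{lem:small}}

\begin{proof}[Proof of (1)]
We use Finner's inequality \cite{Fin92}: if events $E_1,\dots,E_m$ are determined by independent variables, each of which affects at most two of the events, then $\PP(\bigcap_iE_i)\le\prod_i\PP(E_i)^{1/2}$. It bounds the expected number of $m$-sets that span minimum degree at least $k$ by
\[
S_m=\binom nm\PP(\Bin(m-1,p)\ge k)^{m/2}.
\]
We must sum over $k<m\le n-n/\sqrt d$. Write $m=n-\eta n/\sqrt d$ with $\eta\ge1$. Since $\sigma\le\sqrt d$,
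\[
\frac{(m-1)p-(k-1)}{\sigma}=z_*+O(1/u)-\frac{\eta\sqrt d}{\sigma}\le z_*-\frac\eta2 .
\]

If $\eta\le2z_*$, then \eqref{eq:binomial} gives $\PP(\Bin(m-1,p)<k)\ge ce^{\eta z_*/4}/(u\sqrt d)$. On the other hand, $\log\binom nm\le\eta u^2n/\sqrt d$. Hence $S_m\le\exp(-n/\sqrt d)$.

If $\eta>2z_*$, the binomial variable has mean at most $k-1$, and so its median is at most $k-1$. For $m\ge0.99n$ this gives $S_m\le\binom nm2^{-m/2}\le e^{-cn}$.

If $m<0.99n$, put $\rho=mp/k=(1+o(1))m/n$. By Chernoff's bound, $\PP(\Bin(m,p)\ge k)\le(\rho e^{1-\rho})^k\le(m/n)^{ck}$. Hence
\[
S_m\le\big((en/m)(m/n)^{ck/2}\big)^m\le2^{-m}.
\]
As $m>k\to\infty$, the three ranges together contribute $o(1)$.
\end{proof}

\begin{proof}[Proof of (2)]
This extends the connectivity theorem of \cite{Luc91}, by a similar expansion argument. For each fixed $\eta>0$ there is $\delta>0$ such that the following hold whp.
\begin{enumerate}
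\item[(a)] Any two vertices have at most $(1-\gamma/2)d$ common neighbours.
\item[(b)] Every nonempty set of $m\le\delta n$ vertices spans fewer than $\eta dm$ edges.
\item[(c)] Any two disjoint sets of at least $\eta\delta n$ vertices are joined by an edge.
\end{enumerate}
For (a), the number of common neighbours is binomial with mean at most $pd\le(1-\gamma)d$. Use Chernoff's bound if $d\ge\log^2n$, and the tail bound $(2ep)^{d/2}=o(n^{-2})$ otherwise. For (b) and (c), the union bounds are $\sum_{m\le\delta n}\big((en/m)(em/2\eta n)^{\eta d}\big)^m=o(1)$ and $4^ne^{-\eta^2\delta^2nd}=o(1)$.

Consider an induced subgraph of minimum degree at least $j\ge(1-\gamma/4)d$. Suppose that removing a set $S$ with $|S|<j$ splits it into nonempty sets $U,U'$ with no edge between them, where $|U|\le|U'|$. Then $|U|\ge2$. By (a), two vertices of $U$ have together at least $2j-(1-\gamma/2)d$ neighbours, all in $U\cup S$. Hence $|U|\ge\gamma j/4$, and so $|U|\ge\frac\gamma5|U\cup S|$. The set $U\cup S$ spans at least
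\[
j|U|/2\ge\tfrac{\gamma}{20}\,d\,|U\cup S|
\]
edges. Taking $\eta=\gamma/20$, we get $|U\cup S|>\delta n$ from (b). Thus $|U'|\ge|U|\ge\eta\delta n$, which contradicts (c).
\end{proof}

\end{document}
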